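# Repulsion of transmission channels in two-dimensional insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized DMPK equation describes an Anderson insulator by two parameters, $K_{11}$ and $\gamma=2K_{12}/K_{11}$. Numerical work has led to the law $\gamma\sim1/L$ for a sample of width $L$. We study both parameters analytically for long strips of a two-dimensional Anderson model with Gamma-distributed site energies, in the limit of strong disorder. We prove that $K_{11}$ stays bounded away from zero and that $\gamma$ vanishes as $L^{-1/2}$, rather than as $1/L$. For a broad distribution of site energies we obtain $\gamma$ in closed form for every $L$, with the same result in the orthogonal, unitary and symplectic classes. The square-root law also holds at finite disorder in a honeycomb ribbon with random bonds.

## I. Introduction

In a weakly disordered wire the transmission eigenchannels are spread uniformly over the cross section. The Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [1] rests on this isotropy, which an insulator does not have. Muttalib and Klauder [2] therefore generalized the equation by introducing a matrix $K_{ab}$ of overlaps between eigenchannels. The element $K_{11}$ measures the concentration of the leading channel. The ratio $\gamma=2K_{12}/K_{11}$ replaces the Dyson index as the strength of the eigenvalue repulsion.

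What is known about the size dependence of these parameters comes from simulations. Muttalib, Markoš and Wölfle [3] found that in three-dimensional insulators $K_{11}$ tends to a nonzero constant and $\gamma\sim1/L$. They noted that they had no simple argument for the second law. Markoš [4] reported the same behavior in two dimensions, independently of the symmetry class. Both papers found little difference between short samples and long wires. Other analytical work relates overlaps to Lyapunov exponents or refines the evolution equation [5], but does not determine the size dependence of $\gamma$. To our knowledge, even the limit $\gamma\to0$ has not been derived for a lattice model.

Here we prove this limit in a solvable two-dimensional insulator, and find the exponent $1/2$ in place of $1$. The reason is that the leading channel sometimes has two peaks of comparable height. The second channel can then occupy the same two peaks with opposite relative sign. The logarithmic heights of the peaks fluctuate on the scale $\sqrt L$, so this happens with probability of order $L^{-1/2}$.

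Several ingredients come from earlier work. The reduction of strong localization to directed paths is the forward-scattering approximation [6]. For our disorder it gives Seppäläinen's log-gamma polymer [7], whose stationary state on a strip was found in Ref. [8]. The independence in Sec. IV A is a strip analogue of a result of Barraquand and Le Doussal on the line [9]. The transformation in Sec. IV B is a discrete form of the one behind the theorems of Pitman and of Matsumoto and Yor [10]. In spatiotemporal chaos, the second Lyapunov vector has been observed to consist of pieces of the first [11]. Our contribution is the calculation of the overlap $K_{12}$.

## II. Generalized DMPK equation

Let $t$ be the transmission matrix of a sample with $L$ channels and length $L_z$. Write the eigenvalues of $tt^\dagger$ in decreasing order as $(1+\lambda_a)^{-1}$. Let $v_a$ be the normalized eigenvectors in the position representation. The distribution $P$ of the $\lambda_a$ is modeled by [2]

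$$
\frac{\partial P}{\partial(L_z/\ell)}=\frac1J\sum_a\frac{\partial}{\partial\lambda_a}\Big[\lambda_a(1+\lambda_a)K_{aa}J\frac{\partial P}{\partial\lambda_a}\Big].
$$

Here $\ell$ is the mean free path, $J=\prod_{a<b}|\lambda_a-\lambda_b|^{2K_{ab}/K_{aa}}$, and

$$
K_{ab}=\langle k_{ab}\rangle,\qquad k_{ab}=\sum_{x=1}^L|v_{xa}|^2|v_{xb}|^2. \tag{1}
$$

We do not assume the validity of the evolution equation. We use only the definition (1) and the sum rule $\sum_bk_{ab}=1$.

## III. Models

The sample is a strip of the square lattice cut along a diagonal, with hard walls. Its sites are $(n,x)$, with $1\le n\le L_z$, $1\le x\le L$ and $L\ge2$. The site $(n,x)$ is bonded to $(n-1,x)$. It is also bonded to $(n-1,x+1)$ for even $n$, and to $(n-1,x-1)$ for odd $n$, whenever these sites exist. Thus $(n,L)$ is an edge site for even $n$, and $(n,1)$ is an edge site for odd $n$. The Hamiltonian is

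$$
\mathcal H=W\sum_i\epsilon_ic_i^\dagger c_i-\sum_{\langle ij\rangle}\big(c_i^\dagger V_{ij}c_j+\text{h.c.}\big). \tag{2}
$$

The moduli $|\epsilon_i|$ are independent, with Gamma density $\epsilon^{\theta-1}e^{-\epsilon}/\Gamma(\theta)$. The shape is $\theta=2\alpha$ in the bulk and $\theta=\alpha$ at the edges, so it is proportional to the coordination number. Small $\alpha$ means a broad distribution of $\ln|\epsilon_i|$.

In the *positive model*, $\epsilon_i>0$ and $V_{ij}=1$. In the *general model*, the signs of the $\epsilon_i$ are arbitrary. The $V_{ij}$ are then arbitrary signs (orthogonal class), phases (unitary class) or SU(2) matrices (symplectic class). The signs and hoppings may be random, provided they are independent of the moduli.

Each lead consists of $L$ uncoupled ideal chains. The Fermi energy is $E=0$, which lies inside the spectrum of the infinite lattice for every $W$.

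We take $W\to\infty$ at fixed sample size. Only the shortest paths survive in the expansion of the Green's function in $1/W$. Up to a constant factor,

$$
W^{L_z}t\ \longrightarrow\ M=D_{L_z}B_{L_z}\cdots D_2B_2D_1. \tag{3}
$$

Here $D_n=\mathrm{diag}(1/\epsilon_{n,x})$, and $B_n$ is the invertible bidiagonal matrix of hoppings from column $n-1$ to column $n$.

The singular values of $M$ depend algebraically on the energies. Apart from Kramers degeneracy, they are distinct when the entries of $D_{L_z}$ have very different sizes. They are therefore distinct almost surely, and the $v_a$ converge to the left singular vectors of $M$.

Transmission in the opposite direction is described by $M^\dagger$, so incoming and outgoing eigenchannels coincide. In the symplectic class the entries of $M$ and $v_a$ are real quaternions. The three definitions of $k_{ab}$ in Ref. [4] thus all reduce to Eq. (1).

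Below, $c$ and $C$ are positive constants that depend only on $\alpha$. The constants $C_L$ depend only on $L$.

## IV. The matrix $K$

This section concerns the positive model.

### A. Long strips

By the Cauchy–Binet formula, the $2\times2$ minors of $M$ are sums of positive weights over pairs of disjoint directed paths. Any pair of sites can be joined to any other pair in $2L$ steps. A product of $2L$ factors $D_nB_n$, and its second compound, are therefore strictly positive matrices.

By Birkhoff's theorem [12], each such matrix strictly contracts the positive cone in Hilbert's projective metric. The blocks are independent and identically distributed. Hence the images of the positive cones shrink to single directions as $L_z\to\infty$.

By the Perron–Frobenius theorem, these images contain $v_1$ and $v_1\wedge v_2$. It follows that $K_{11}$ and $K_{12}$ have limits as $L_z\to\infty$; even and odd lengths are mirror images. It also follows that the limits can be computed from any two solutions $Z_x$ and $Z_xu_x$ of the recursion $\tilde Z=D_nB_nZ$, provided $Z>0$ and $u$ is increasing. We take

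$$
v_{x1}\propto Z_x,\qquad v_{x2}\propto Z_x(u_x-\bar u),\qquad \bar u=\frac{\sum_xZ_x^2u_x}{\sum_xZ_x^2}. \tag{4}
$$

Define $S_x=\ln Z_x$, and define $\rho_x$ and $h_x$ by

$$
\rho_x=u_{x+1}-u_x=h_x\big(Z_x^{-1}+Z_{x+1}^{-1}\big). \tag{5}
$$

In the first column we set $h_x=1$. We let $S$ be a random walk whose increments have the density

$$
p(r)=\frac{\Gamma(2\alpha)}{\Gamma(\alpha)^2}\Big(2\cosh\frac r2\Big)^{-2\alpha}. \tag{6}
$$

This is the law of the logarithm of a ratio of two independent Gamma($\alpha$) variables.

**Lemma 1.** *In every column the increments of $S$ are independent with density (6), and they are independent of $h$.*

*Proof.* By reflection it suffices to treat one step into an even column:

$$
\tilde Z_x=(Z_x+Z_{x+1})/\epsilon_x\quad(x<L),\qquad \tilde Z_L=Z_L/\epsilon_L.
$$

Put $X_x=Z_x/\tilde Z_x$ and $X'_x=Z_{x+1}/\tilde Z_x$. For $x<L$ we have $X_x+X'_x=\epsilon_x$ and $X'_x/X_x=Z_{x+1}/Z_x$. Also $X_L=\epsilon_L$.

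The sum and the ratio of two independent Gamma($\alpha$) variables are independent, and the sum is Gamma($2\alpha$). Therefore all the $X_x$ and $X'_x$ are independent Gamma($\alpha$) variables, independent of $h$. Regrouping them, the new ratios $\tilde Z_{x+1}/\tilde Z_x=X'_x/X_{x+1}$ have the required law. They are independent of the sums $\epsilon'_x=X'_x+X_{x+1}$.

For $x<L$, the new value $\tilde u_x$ is the mean of $u_x$ and $u_{x+1}$ with weights $Z_x$ and $Z_{x+1}$. At the edge, $\tilde u_L=u_L$. With $h_L=0$, this gives

$$
\tilde\rho_x=\frac{h_x+h_{x+1}}{Z_{x+1}},\qquad \frac1{\tilde Z_x}+\frac1{\tilde Z_{x+1}}=\frac{\epsilon'_x}{Z_{x+1}}.
$$

Hence

$$
\tilde h_x=(h_x+h_{x+1})/\epsilon'_x, \tag{7}
$$

which is independent of the new ratios. ∎

The estimates of Secs. V A and V B hold for every fixed $h$, so we do not need its distribution.

### B. A symmetry of the distribution

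Only ratios matter in Eq. (4), so we replace $Z_x$ by $\pi_x=Z_x/\sum_zZ_z$. For $1\le j<L$ define

$$
A_j=\sum_{x\le j}\pi_x,\qquad y_j=\ln\frac{A_j}{1-A_j},\qquad \mu_j=\rho_jA_j(1-A_j).
$$

Let $m=(y_1+y_{L-1})/2$ and $\Lambda=y_{L-1}-y_1$.

**Lemma 2.** *At fixed $h$, a common shift of the $y_j$ leaves every $\mu_j$ unchanged. Given $h$ and all the differences $y_i-y_j$, the variable $m$ has the density*

$$
f(m)\propto\big[\cosh m+\cosh(\Lambda/2)\big]^{-\alpha}. \tag{8}
$$

*Proof.* By Eq. (6), the law of the $A_j$ is proportional to

$$
\prod_{x=1}^{L-1}\Big[\frac{\pi_x\pi_{x+1}}{(\pi_x+\pi_{x+1})^2}\Big]^\alpha\;\frac{dA_1\cdots dA_{L-1}}{\pi_1\cdots\pi_L}.
$$

Set $A_0=0$ and $A_L=1$. A shift by $s$ sends $A_j$ to $e^sA_j/\beta_j$, where $\beta_j=1+(e^s-1)A_j$. It multiplies each difference $A_j-A_i$ by $e^s/(\beta_i\beta_j)$.

The last factor above is invariant. The product telescopes, and is multiplied by $[\beta_0\beta_L/(\beta_1\beta_{L-1})]^\alpha$. This equals the factor by which $[\cosh(y_1/2)\cosh(y_{L-1}/2)]^{-\alpha}$ changes, which proves Eq. (8).

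Finally, $\rho_j$ is multiplied by $e^{-s}\beta_j^2$, and $A_j(1-A_j)$ by the reciprocal. ∎

The density $f$ is even, decreases with $|m|$, and satisfies $|(\ln f)'|\le\alpha$. Directly from Eq. (8),

$$
f(0)\le2^\alpha f(\Lambda/2),\qquad \frac c{1+\Lambda}\le f(0)\le\frac\alpha2. \tag{9}
$$

Let $\phi=\langle f(\Lambda/2)\rangle$. This is the probability density of $y_1$ at zero. Integrating over the first increment of $S$ gives

$$
\phi=\Big\langle p\Big(\ln\sum_{x\ge2}Z_x/Z_2\Big)\Big\rangle. \tag{10}
$$

We use a standard estimate [13]. The maximum $S_n^*$ of an $n$-step random walk that starts at zero, with zero mean and finite nonzero variance, satisfies

$$
\mathrm{Prob}(S_n^*\le r)\le C(1+r)/\sqrt{n+1}\qquad(r\ge0). \tag{11}
$$

Equation (10) then gives $\phi\le C\langle e^{-\alpha S^*_{L-2}}\rangle\le C/\sqrt L$. In the other direction, $\Lambda\le2\ln L+2(\max S-\min S)$, so $\langle\Lambda\rangle\le C\sqrt L$. Equation (9) and Jensen's inequality now give

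$$
cL^{-1/2}\le\phi\le CL^{-1/2}. \tag{12}
$$

## V. Results

Both theorems refer to the strong-disorder limit (3).

**Theorem 1.** *In the positive model, for $L_z\to\infty$ and every $L\ge2$, we have $K_{11}\ge c$. If $\alpha<1/2$, then*

$$
cL^{-1/2}\le\gamma\le CL^{-1/2}. \tag{13}
$$

*If $\alpha\ge1/2$, then $c(\ln L)^{-8}\le\sqrt L\,\gamma\le C(\ln L)^4$.*

**Theorem 2.** *In the general model of any symmetry class, for every $L\ge2$, we have $1-K_{11}\le C_L\alpha$ for small $\alpha$, and*

$$
\lim_{L_z\to\infty}\ \limsup_{\alpha\to0}\ \Big|\frac\gamma\alpha-\frac{2}{4^{L-1}}\binom{2L-2}{L-1}\Big|=0. \tag{14}
$$

For large $L$, Eq. (14) reads $\gamma\simeq2\alpha/\sqrt{\pi L}$. We prove Theorem 1 in Secs. V A and V B, and Theorem 2 in Secs. V C and V D.

### A. Statistical properties of the peaks

We first show that the leading channel is concentrated. We have

$$
k_{11}\ge\Big(\sum_xe^{-2(\max S-S_x)}\Big)^{-2}.
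$$

The quantity $\max S-S_x$ is the larger of the maxima of two independent walks, with $x-1$ and $L-x$ steps. By Eq. (11), the mean of the sum is at most $C\sum_x[x(L-x+1)]^{-1/2}\le C$. Jensen's inequality gives $K_{11}\ge c$.

For $K_{12}$ we need a stronger statement. For an interval $I$ of sites, let

$$
R_I=\sum_{x\in I}Z_x\Big/\max_{x\in I}Z_x.
$$

Call a bounded weight $\Psi(S)>0$ *regular* if changing every $S_x$ by at most $d$ changes $\ln\Psi$ by at most $C_0d$. Here $C_0$ is a fixed absolute constant.

**Lemma 3.**

*(a) If $\alpha<1/2$, then $\langle\Psi R_I^8\rangle\le C\langle\Psi\rangle$ for every interval and every regular weight.*

*(b) For any $\alpha$, with probability at least $1-1/L$, all intervals satisfy $R_I\le C\ln L$.*

*Proof.* Let $N_k$ count the sites of $I$ with $k\le\max_IS-S_x<k+1$. Then $R_I\le\sum_ke^{-k}N_k$.

(a) Choose $q$ of these $N_k$ sites, and raise $S$ on them by $k+1$. This map is a translation. Since $|(\ln p)'|\le\alpha$, it lowers the probability density by at most the factor $e^{2\alpha q(k+1)}$. It lowers $\Psi$ by at most the factor $e^{C_0(k+1)}$.

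The chosen sites become the $q$ highest sites of $I$, so different choices have disjoint images. Therefore

$$
\Big\langle\Psi\binom{N_k}{q}\Big\rangle\le e^{(2\alpha q+C_0)(k+1)}\langle\Psi\rangle.
$$

Now use $N^q\le q^q[1+\binom Nq]$. Under the probability measure weighted by $\Psi$, the $L^q$ norm of $N_k$ is at most $2q\,e^{(2\alpha+C_0/q)(k+1)}$. Choose $q\ge8$ so that $2\alpha+C_0/q<1$. Minkowski's inequality then bounds the $L^q$ norm of $R_I$.

(b) Fix a site $x_0$ and an integer $k\ge1$, and consider the window $[S_{x_0}-k,S_{x_0}+k]$. From any point of the window, the walk lies above it $k^2$ steps later with probability at least $c$. This follows from the central limit theorem and the positivity of $p$.

By the Markov property, the probability of more than $Ck^2\ln L$ visits to the window before first rising above it is at most $L^{-3}$. Exclude these events for all $x_0,k\le L$. Now take $x_0$ to be the first site of $I$ within $k$ of the maximum on $I$. This gives $N_{k-1}\le Ck^2\ln L$, a bound that is trivial for $k>L$. Summing over $k$ proves the claim. ∎

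### B. Insulating regime

Put $Q_j^-=\sum_{x\le j}\pi_x^2$, $Q_j^+=\sum_{x>j}\pi_x^2$ and $Q=Q_j^-+Q_j^+$. The second channel is a sum of steps:

$$
u_x-\bar u=\sum_j\rho_j\big(\mathbf 1_{x>j}-Q_j^+/Q\big). \tag{15}
$$

Equation (4) gives $k_{12}=\mathcal U/\mathcal V$, where

$$
\mathcal U=\sum_x\pi_x^4(u_x-\bar u)^2,\qquad \mathcal V=\sum_{i,j}\rho_i\rho_j\,Q^-_{\min(i,j)}Q^+_{\max(i,j)}.
$$

We compare these with

$$
\mathcal N=\sum_{i,j}\mu_i\mu_je^{-|y_i-y_j|},\qquad \mathcal J=\sum_j\mu_je^{-|y_j|},\qquad \mathcal I=\sum_{|y_j|\le1}\mu_j.
$$

The kernel $e^{-|y-y'|}$ is positive definite, so $\mathcal I^2\le e^2\mathcal J^2\le e^2\mathcal N$.

Under the shift of Lemma 2, $\mathcal N$ is constant. Moreover,

$$
\int\mathcal J^2\,dm\le2\mathcal N,\qquad \int\mathcal I^2\,dm\ge\mathcal N/6. \tag{16}
$$

The first inequality follows from Parseval's identity, because the Fourier transform of $e^{-|y|}$ lies between $0$ and $2$.

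For the second, let $\bar\mu_l$ be the total weight of the $y_j$ in $[l,l+1)$. Then

$$
\int\mathcal I^2\,dm=\sum_{i,j}\mu_i\mu_j\big(2-|y_i-y_j|\big)_+\ge\sum_l\bar\mu_l^2,
$$

whereas $\mathcal N\le\sum_{l,l'}\bar\mu_l\bar\mu_{l'}e^{1-|l-l'|}\le6\sum_l\bar\mu_l^2$.

The sum $\mathcal I$ vanishes unless $|m|\le\Lambda/2+1$. In that range $f(m)\ge e^{-\alpha}f(\Lambda/2)$. Averaging over $m$ first, we obtain

$$
\langle\mathcal J^2/\mathcal N\rangle\le C\phi,\qquad \langle\mathcal I^2/\mathcal N\rangle\ge c\phi. \tag{17}
$$

For $i\le j$ define $R_{ij}=R_{ji}=R_{[1,i]}R_{[j+1,L]}$. Then

$$
\rho_i\rho_jA_i^2(1-A_j)^2=\mu_i\mu_je^{-|y_i-y_j|},
$$

and $Q_i^-Q_j^+$ lies between $A_i^2(1-A_j)^2R_{ij}^{-2}$ and $A_i^2(1-A_j)^2$. With the probability weights $w_{ij}=\mu_i\mu_je^{-|y_i-y_j|}/\mathcal N$, Jensen's inequality gives

$$
1\le\mathcal N/\mathcal V\le\sum_{i,j}w_{ij}R_{ij}^2. \tag{18}
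$$

*Upper bound.* By Eq. (15),

$$
\sqrt{\mathcal U}\le\sum_x\pi_x^2|u_x-\bar u|\le2\sum_j\rho_j\frac{Q_j^-Q_j^+}{Q}\le8\mathcal J.
$$

The last step uses $Q_j^-Q_j^+/Q\le4A_j^2(1-A_j)^2$ and $A_j(1-A_j)\le e^{-|y_j|}$. Hence

$$
k_{12}\le64\sum_{i,j}\frac{w_{ij}\mathcal J^2}{\mathcal N}\,R_{ij}^2. \tag{19}
$$

If every $S_x$ changes by at most $d$, then each $y_j$ changes by at most $2d$, and each $\ln\mu_j$ by at most $6d$. The weights $w_{ij}\mathcal J^2/\mathcal N$ are therefore regular. For $\alpha<1/2$, Lemma 3(a), Hölder's inequality and Eq. (17) give $K_{12}\le C\phi$. For any $\alpha$, Lemma 3(b) gives $K_{12}\le C\phi\ln^4L+1/L$.

*Lower bound.* Suppose that $\mathcal I>0$, and consider only the indices with $|y_j|\le1$. Call an ordered pair $(i,j)$ admissible if the weight $\mu$ strictly before $i$ and the weight strictly after $j$ are each at most $\mathcal I/3$. An admissible pair has $i\le j$ and $\sum_{l=i}^j\mu_l\ge\mathcal I/3$. Denoting a sum over admissible pairs by a prime, we have

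$$
\mathcal I^2/9\le{\sum}'\mu_i\mu_j\le\mathcal I^2.
$$

For an admissible pair, let $x_1$ and $x_2$ be the highest sites of $[1,i]$ and $[j+1,L]$. Since $A_i\ge1/4$ and $1-A_j\ge1/4$, both $\pi_{x_1}$ and $\pi_{x_2}$ are at least $1/(4R_{ij})$. Also $u_{x_2}-u_{x_1}\ge4\mathcal I/3$.

These two sites alone give $\mathcal U\ge c\,\mathcal I^2R_{ij}^{-4}$. Averaging over admissible pairs and using $\mathcal V\le\mathcal N$, we find

$$
k_{12}\ge c\,{\sum}'\frac{\mu_i\mu_j}{\mathcal N}\,R_{ij}^{-4}. \tag{20}
$$

For $\alpha<1/2$, the Cauchy–Schwarz inequality yields

$$
\Big\langle\frac{\mathcal I^2}{\mathcal N}\Big\rangle^2\le CK_{12}\sum_{i,j}\Big\langle\frac{\mu_i\mu_je^{-|y_i|-|y_j|}}{\mathcal N}\,R_{ij}^4\Big\rangle\le CK_{12}\,\phi.
$$

The last step uses Lemma 3(a) and Eq. (17). Thus $K_{12}\ge c\phi$.

For any $\alpha$, Lemma 3(b) and Eq. (20) give $K_{12}\ge c(\ln L)^{-8}(\phi-C/L)$. The finitely many widths at which this bound is not useful are covered by $K_{12}>0$, which holds because the limiting $v_1$ is strictly positive.

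Together with Eq. (12) and $c\le K_{11}\le1$, these bounds prove Theorem 1.

### C. Broad disorder

Let $K_{12}^0$ be the mean overlap of the vectors (4), at any fixed $L_z\ge2$. We compute it for $\alpha\to0$ at fixed $L$.

Let $\delta\to0$ sufficiently slowly. With probability tending to one, two things hold.

1. One weight $\mu_{j_*}$ exceeds all the others by a factor $1/\delta$. Indeed, by Eq. (7) each $h_j$ contains its own independent Gamma factor, whose logarithm has density $O(\alpha)$.
2. Every gap $y_j-y_{j-1}$ is smaller than $\delta$ or larger than $1/\delta$. Indeed, the gap equals $\ln(1+\pi_j/A_{j-1})+\ln[1+\pi_j/(1-A_j)]$, and all differences $S_x-S_z$ are of order $1/\alpha$.

Both properties are invariant under the shift. By Eqs. (9), (16) and (19), with $R_{ij}\le L^2$, the exceptional event contributes $o(\alpha)$ to $K_{12}^0$.

Now shift so that $y_{j_*}=y$ is fixed. By the second property, $\pi$ concentrates on two sites $x_1\le j_*<x_2$, with $\pi_{x_1}/\pi_{x_2}\to e^y$.

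The $j$th term of Eq. (15), multiplied by $\pi_x$, is a vector whose norm lies between $\mu_j/L$ and $\sqrt L\,\mu_j$. By the first property, the term $j_*$ dominates. Hence $v_2$ concentrates on the same two sites, and

$$
k_{12}\to\frac1{2\cosh^2y},\qquad \int\frac{dy}{2\cosh^2y}=1.
$$

Equation (19) justifies integrating this limit. It bounds $k_{12}$ by $C_Le^{-2|y|}$ plus a function whose integral tends to zero. In addition, $e^{-\alpha|y|}\le f(m)/f(\Lambda/2)\le2^\alpha$. Therefore $K_{12}^0=\phi+o(\alpha)$.

As $\alpha\to0$, the walk $\alpha S$ converges to a walk with increment density $e^{-|r|}/2$. Let $\sigma$ be the maximum of the limiting walk over $L-2$ steps. Equation (10) gives $\phi/\alpha\to\langle e^{-\sigma}\rangle/2$.

The number $e^{-\sigma}/2$ is the probability that an independent increment is below $-\sigma$. The limit is thus the probability that a walk stays negative for $L-1$ steps.

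By Sparre Andersen's theorem [14], a walk with symmetric continuous increments stays negative for $n$ steps with probability $4^{-n}\binom{2n}{n}$. Hence

$$
\lim_{\alpha\to0}\frac{K_{12}^0}{\alpha}=\frac1{4^{L-1}}\binom{2L-2}{L-1}. \tag{21}
$$

### D. The universality

We compare the singular vectors of the general model with the vectors (4), using the same moduli $|\epsilon_i|$. Let $\mathcal F$ denote all the randomness except the moduli in the last column.

*Only near ties contribute.* In the general model, let $d_x$ be the norm of row $x$ of $M$. For the vectors (4), let $d_x=Z_x$. Let $Y\ge0$ be the logarithm of the ratio of the two largest $d_x$. Since $|v_{x1}|\le d_x/\max_zd_z$, the sum rule gives

$$
k_{12}\le1-k_{11}\le2Le^{-2Y}. \tag{22}
$$

Each $d_x$ contains its own factor $1/|\epsilon|$ from the last column. Consequently $\mathrm{Prob}(Y\le y\,|\,\mathcal F)\le C_L\alpha y$.

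This has three consequences. First, $1-K_{11}\le C_L\alpha$. Second, the event $Y>y_0$ contributes at most $C_L\alpha e^{-y_0}$ to $K_{12}$. Third, an $\mathcal F$-measurable event of probability $\varepsilon$ contributes at most $C_L\alpha\varepsilon$.

*The entrance is forgotten.* Couple the variables $-\alpha\ln|\epsilon_i|$ so that they converge almost surely to independent exponential variables $\tau_i$.

Call a block of $4L+1$ interior columns a bottleneck if all its $\tau_i$ are below one, except at two sites $i_1,i_2$ of its middle column. At these sites we require

$$
\tau_{i_2}>10L,\qquad \tau_{i_1}>\tau_{i_2}+10L.
$$

Disjoint blocks are independent. The probability $\varepsilon(L_z)$ that there is no bottleneck therefore tends to zero as $L_z\to\infty$.

Assume that there is one, and give each path the weight $\prod_i|\epsilon_i|^{-1}$. For small $\alpha$, every heaviest path across the sample passes through $i_1$. Every heaviest pair of disjoint paths passes through both $i_1$ and $i_2$. This holds for all choices of end points.

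Let $\mathcal W_x$ be the largest weight of a path from $i_1$ to the exit site $x$. Let $\mathcal W_{xz}$ be the largest weight of a disjoint pair from $\{i_1,i_2\}$ to $\{x,z\}$.

Distinct paths, or distinct disjoint pairs, visit distinct sets of sites. As $\alpha\to0$, a single term therefore dominates each entry and each $2\times2$ minor. The relative error tends to zero uniformly in the last-column energies, since these factor out.

In particular, $M$ is of rank one up to relative errors $o(1)$ in its entries. In both problems, the normalized moduli $|v_{x1}|$ agree with the normalized $\mathcal W_x$ up to $o(1)$. Also $d_x\propto[1+o(1)]\mathcal W_x$.

For the vectors (4), the components of $v_1\wedge v_2$ are proportional to $[1+o(1)]\mathcal W_{xz}$. In the orthogonal and unitary models, the same is true of the row norms of the second compound of $M$. The leading left singular vector of that compound is $v_1\wedge v_2$.

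In the symplectic class we use the fourth compound of the complex $2L\times2L$ matrix. Its Cauchy–Binet terms are families of four ordered paths, with at most two paths at any site. Paths 1 and 3 form a disjoint pair, and so do paths 2 and 4. Each row norm is thus bounded by a constant times the product of the two corresponding $\mathcal W_{xz}$, apart from a common factor. In a row that contains both spin states at $x$ and $z$, the doubled heaviest pair dominates, with a coefficient of modulus one. That row has norm proportional to $[1+o(1)]\mathcal W_{xz}^2$.

*The overlaps agree.* Suppose that $Y\le y_0$, and let $x_1,x_2$ be the two highest sites. We discard the cases in which, within a factor $\exp(\alpha^{-1/2})$,

- a third $\mathcal W_x$ equals $\mathcal W_{x_2}$, or
- another $\mathcal W_{xz}$ equals $\mathcal W_{x_1x_2}$.

Each case constrains the energy of a third exit site. Together with $Y\le y_0$, these cases have probability $O(\alpha^{3/2})$.

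Now $v_1$ is concentrated on $x_1$ and $x_2$. A component of a leading singular vector is at most the corresponding row norm divided by the largest row norm. Two possibilities remain.

If $\mathcal W_{x_1x_2}$ dominates all other pairs, the first two channels span these two sites. Then $k_{12}=1/(2\cosh^2Y)+o(1)$.

Otherwise, their minor on these two sites is $o(1)$. By orthogonality to $v_1$, the weight of $v_2$ there is also $o(1)$, so $k_{12}=o(1)$.

Which possibility occurs depends only on the weights $\mathcal W$, and is the same in both problems. Collecting the errors, we obtain

$$
\limsup_{\alpha\to0}\frac{|K_{12}-K_{12}^0|}{\alpha}\le C_L\big[e^{-y_0}+\varepsilon(L_z)\big].
$$

Let $y_0\to\infty$ and then $L_z\to\infty$. With Eq. (21) and $K_{11}\to1$, this proves Theorem 2.

### E. Finite disorder

The limit $W\to\infty$ is unnecessary in a related model with random bonds. Its connection with the log-gamma polymer is due to Kotowski and Virág [15].

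Replace each site $i$ of the positive model by two sites $i^-$ and $i^+$, joined by a bond of strength $W\epsilon_i$. Each original bond from $i$ to a site $j$ in the next column now joins $i^+$ to $j^-$. There are no site energies. The result is a honeycomb ribbon. We attach the leads to the minus sites of the first column and the plus sites of the last.

At $E=0$ the two sublattices are propagated exactly by $M_W=W^{-L_z}M$ and by its inverse transpose. The singular value decomposition of $M_W$ separates the system into independent chains. A singular value $s$ gives the transmission $4/(s+1/s)^2$, and the exit channel is the corresponding left singular vector.

For $\theta=\min(1,\alpha/2)$, counting paths gives

$$
\big\langle\|M_W\|^\theta\big\rangle\le L\Big[2\max_i\big\langle(W\epsilon_i)^{-\theta}\big\rangle\Big]^{L_z}.
$$

This decays exponentially once $W$ exceeds a threshold $W_0(\alpha)$ that does not depend on $L$. The ribbon is then an insulator. With probability tending to one, all $s<1$, so the channels are ordered as the singular values of $M$. Theorem 1 therefore holds for this ribbon at every finite $W>W_0(\alpha)$.

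## VI. Conclusion

We have derived the size dependence of both parameters of the generalized DMPK equation in a two-dimensional insulator. The results establish two properties inferred numerically in Ref. [4]: $K_{11}$ does not vanish, and $\gamma$ does. For broad disorder the value of $\gamma$ is the same in all three symmetry classes. The decay, however, is $L^{-1/2}$, so the law $\gamma\sim1/L$ is not a general property of the localized regime.

The proofs concern long strips with the Gamma disorder and edges of Sec. III. For on-site disorder they take $W\to\infty$ first, and for $\alpha\ge1/2$ they determine $\gamma$ only up to logarithms. They do not cover the square samples with box disorder simulated in Ref. [4], or the critical regime.

If $\gamma\sim1/L$ does hold for square samples of the present model, then $K_{12}$ must change by an unbounded factor between squares and long strips. The generalized DMPK theory assumes that this length dependence is negligible [3]. For these insulators, that assumption and the $1/L$ law cannot both be kept.

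## References

1. O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).
2. K. A. Muttalib and J. R. Klauder, Phys. Rev. Lett. **82**, 4272 (1999).
3. K. A. Muttalib, P. Markoš and P. Wölfle, Phys. Rev. B **72**, 125317 (2005).
4. P. Markoš, *Two-dimensional electron systems beyond the diffusive regime*, arXiv:1005.0189.
5. J. T. Chalker and M. Bernhardt, Phys. Rev. Lett. **70**, 982 (1993); A. Douglas, P. Markoš and K. A. Muttalib, arXiv:1303.5140; I. M. Suslov, arXiv:1703.02387.
6. V. L. Nguyen, B. Z. Spivak and B. I. Shklovskii, Sov. Phys. JETP **62**, 1021 (1985); E. Medina and M. Kardar, Phys. Rev. B **46**, 9984 (1992).
7. T. Seppäläinen, Ann. Probab. **40**, 19 (2012).
8. G. Barraquand, I. Corwin and Z. Yang, *Stationary measures for integrable polymers on a strip*, arXiv:2306.05983.
9. G. Barraquand and P. Le Doussal, *A stationary model of non-intersecting directed polymers*, arXiv:2205.08023.
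10. J. W. Pitman, Adv. Appl. Probab. **7**, 511 (1975); H. Matsumoto and M. Yor, Nagoya Math. J. **159**, 125 (2000); J. Arista, E. Bisi and N. O'Connell, arXiv:2112.12558.
11. D. Pazó, I. G. Szendro, J. M. López and M. A. Rodríguez, arXiv:0808.0432; D. Pazó, J. M. López and M. A. Rodríguez, arXiv:1311.7548.
12. G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).
13. M. V. Kozlov, Theory Probab. Appl. **21**, 791 (1976).
14. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XII.7.
15. M. Kotowski and B. Virág, Commun. Math. Phys. **370**, 873 (2019).
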